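\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\k}{\mathbf k}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Dehn--Sommerville equations and lower bounds]
{Dehn--Sommerville equations and the generalized lower bound theorem for
pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a normal pseudomanifold of dimension $n-1$, the Dehn--Sommerville
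equations express $g_k+g_{n+1-k}$ as an alternating sum of Betti numbers of
links. We show that for every $k\le n/2$ a truncation of this sum, with mod~2
coefficients, is a lower bound for $g_k$ alone. No restriction is placed on
the singularities. If the bound is attained, the pseudomanifold bounds a
$(k-1)$-stacked mod~2 chain. Moreover, the $g$-vector becomes an $M$-vector
after a correction that depends only on the space and on the triangulation of
its singular set. For isolated singularities the correction is an explicit
topological invariant.
\end{abstract}

\maketitle

\section{Introduction}

The $h$-vector of a simplicial complex $K$ of dimension $n-1$ is defined by
$\sum_kh_kt^k=\sum_{\sigma\in K}t^{|\sigma|}(1-t)^{n-|\sigma|}$, where
$|\sigma|$ is the number of vertices of $\sigma$ and the empty face is
included. Put $g_k=h_k-h_{k-1}$ for $0\le k\le n+1$, with $h_{-1}=h_{n+1}=0$.
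Buchstaber and Panov~\cite{BP} used bigraded Poincar\'e duality for
moment-angle complexes to obtain Klee's Dehn--Sommerville
equations~\cite{Kl} for a simplicial manifold in the form
\begin{equation}\label{DSman}
  h_{n-k}-h_k=(-1)^k\binom nk\bigl(\chi(K)-\chi(S^{n-1})\bigr).
\end{equation}
They also expressed the hope that topology would explain the lower bound
inequalities $g_k\ge0$ for spheres.

Equations~\eqref{DSman} have been strengthened in two directions. The first
adds inequalities. A connected manifold with mod~2 Betti numbers $\beta_j$
satisfies
\begin{equation}\label{LBman}
  g_k\ge\binom{n+1}k(\beta_{k-1}-\beta_{k-2}+\dots\pm\beta_1),
  \qquad k\le n/2,
\end{equation}
and the differences of the two sides form an {\it $M$-vector}, that is, an
initial segment of the Hilbert function of a standard graded algebra. This
follows from the work of Novik and Swartz~\cite{NS1,NS2} and of Murai and
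Nevo~\cite{MN}, combined with the Lefschetz theorem for spheres
\cite{Ad,PP,APP,KX}. Murai and Nevo also showed that equality
in~\eqref{LBman}, for $k<n/2$, characterizes stacked manifolds.

The second direction allows singularities. A pure complex is a {\it normal
pseudomanifold} if each face of codimension one lies in exactly two facets and
each link of positive dimension, including $\lk\varnothing=K$, is connected.
For a face $\sigma$ with $\dim\lk\sigma=d$ put
$$
  \beta_j(\sigma)=\dim\widetilde H_j(\lk\sigma;\F_2)\quad(j<d),\qquad
  \beta_j(\sigma)=0\quad(j\ge d).
$$
Thus fundamental classes are not counted. The Dehn--Sommerville equations for
singular complexes (see~\cite{CY,SX}) take the form
\begin{equation}\label{DS}
  g_k+g_{n+1-k}=\sum_{\sigma\in K}\binom{n+1-|\sigma|}{k-|\sigma|}
  \sum_j(-1)^{j-n+k}\beta_j(\sigma).
\end{equation}
For a manifold only $\sigma=\varnothing$ contributes, and \eqref{DS} is
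equivalent to~\eqref{DSman}.

Much less is known about inequalities in the singular case. Murai~\cite{Mu}
proved~\eqref{LBman} with $k=2$ for normal pseudomanifolds. Novik and Swartz
obtained lower bounds for homologically isolated singularities~\cite{NS3} and
for manifolds with the boundary coned off~\cite{NS4}. The Lefschetz theorem of
Adiprasito, Papadakis and Petrotou~\cite{APP} holds for all pseudomanifolds,
but it concerns a quotient ring whose Hilbert function is not the $h$-vector.
We know of no earlier extension of~\eqref{LBman} to arbitrary singularities
for $k\ge3$.

In this paper we join the two directions. For $0<j<d=\dim\lk\sigma$ let
$r_j(\sigma)\le\beta_j(\sigma)$ be the rank of the cap product with the
fundamental class,
$$
  H^{d-j}(\lk\sigma;\F_2)\longrightarrow H_j(\lk\sigma;\F_2),
$$
and let $r_j(\sigma)=0$ for $j\ge d$. We prove (Theorem~\ref{main}) that {\it
every normal pseudomanifold satisfies, for all $k\le n/2$,}
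\begin{equation}\label{LB}
  g_k\ \ge\ \delta_k:=\sum_{\sigma\in K}\binom{n+1-|\sigma|}{k-|\sigma|}
  \Bigl(r_{n-k}(\sigma)+\sum_{j>n-k}(-1)^{j-n+k}\beta_j(\sigma)\Bigr).
\end{equation}
So \eqref{LB} is related to \eqref{DS} as the Morse inequalities are to the
Euler--Poincar\'e formula. Only faces with at most $k-2$ vertices contribute.
For manifolds \eqref{LB} is \eqref{LBman}, and for $k=2$ it is Murai's bound.
For every $3\le k\le n/2$ it is attained by singular complexes. If it is
attained, then $K$ is the mod~2 boundary of an $n$-chain with no new faces of
dimension $\le n-k$ (Theorem~\ref{equality}).

We also obtain the nonlinear conditions. If $K$ has isolated singularities,
then $\delta_k$ is a topological invariant and $(g_k-\delta_k)_{k\le n/2}$ is
an $M$-vector. For arbitrary $K$ there are integers $\e_k\ge\delta_k$,
depending only on the space $|K|$ and on the triangulation of its singular
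set, such that $(g_k-\e_k)_{k\le n/2}$ is an $M$-vector. The dependence on
that triangulation cannot be removed. As a sample consequence, every normal
pseudomanifold with $n\ge6$ and $H_{n-2}(K;\F_2)=0$ has $g_3\ge0$, however
singular its links are.

The cohomology of the moment-angle complex is the Koszul homology of the face
ring with respect to all the variables. We use $n+1$ generic linear forms
instead, and apply the Koszul construction to a complex $T$ that measures the
failure of the links to be spheres. The Euler characteristic gives~\eqref{DS}.
The Lefschetz theorem of~\cite{APP}, which is our only deep input, makes one
map in a long exact sequence vanish, and this allows the truncation.

\section{The complex of links and its Koszul homology}

Let $K$ be a normal pseudomanifold of dimension $n-1\ge1$ on the vertex set
$[m]$. Fix a field $\k$ of characteristic~2 containing elements $a_{iv}$,
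$0\le i\le n$, $v\in[m]$, algebraically independent over $\F_2$. Let
$S=\k[x_1,\dots,x_m]$ with $\deg x_v=1$, let $\m=(x_1,\dots,x_m)$, and put
$x_\sigma=\prod_{v\in\sigma}x_v$. We write $\k[L]$ for the face ring of a
complex $L$. For a face $\tau$, $\k[\tau]=S/(x_v:v\notin\tau)$, and $\st\tau$
is the closed star.

For $\sigma\in K$ let $D(\sigma)$ be the augmented chain complex of
$\lk\sigma$, indexed so that its term of cohomological degree $i$ has as a
basis the faces $\tau\supseteq\sigma$ with $|\tau|=n-i$. Let $T(\sigma)$ be
obtained by adding a copy of $\k$ in degree $-1$, mapped to the sum of the
facets. For $\sigma\notin K$ put $T(\sigma)=0$. By normality the top homology
of each link is spanned by its fundamental class. Hence
\begin{equation}\label{stalk}
  \dim H^i\bigl(T(\sigma)\bigr)=\beta_{n-1-|\sigma|-i}(\sigma).
\end{equation}
The projections $T(\sigma)\to T(\sigma')$ for $\sigma\subseteq\sigma'$ make
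\begin{equation}\label{module}
  T_\rho=\bigoplus_{\alpha\in\mathbb N^m}T(\rho\cup\supp\alpha)\,x^\alpha
\end{equation}
a complex of $S$-modules. For $\rho\in K$ it is
$$
  \k[\st\rho]\longrightarrow
  \bigoplus_{\tau\supseteq\rho,\ |\tau|=n}\k[\tau]\longrightarrow
  \bigoplus_{\tau\supseteq\rho,\ |\tau|=n-1}\k[\tau]\longrightarrow\cdots.
$$
Denote the first term by $R_\rho$ and the subcomplex formed by the others by
$D_\rho$. We omit the subscript $\varnothing$, so $R=\k[K]$, and $D$ is the
usual dualizing complex of $R$ (compare~\cite[\S5.7]{BH}). From~\eqref{module}
we get $S$-linear chain maps
\begin{equation}\label{factor}
  T_\rho\longrightarrow T_{\rho\cup\sigma}
  \stackrel{x_\sigma}{\longrightarrow}T_\rho
\end{equation}
whose composite is multiplication by $x_\sigma$. We call the first one {\it
restriction}.

Put $\theta_i=\sum_va_{iv}x_v$ and
$$
  U=\langle\theta_1,\dots,\theta_n\rangle,\qquad
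  V=\langle\theta_0,\theta_1,\dots,\theta_n\rangle.
$$
Let $E$ be $U$ or $V$. For a complex $M$ of graded $S$-modules let $H^E_e(M)$
be the homology of the Koszul complex $\Lambda E\otimes M$, where
$\Lambda^pE\otimes M^i$ has homological degree $e=p-i$. We abbreviate $H^V_e$
to $H_e$. A further subscript denotes the internal degree, in which $E$ has
degree~1. The forms in $E$ annihilate $H^E_e(M)$, and there is an exact
sequence
\begin{equation}\label{les}
  \cdots\to H^E_{e+1}(D)\to H^E_{e+1}(T)\to H^E_e(R)\to H^E_e(D)
  \to H^E_e(T)\to\cdots.
\end{equation}
For a face $\tau$ let $E_\tau\subseteq E$ consist of the forms that involve no
variable of $\tau$. Since $E$ maps onto $\k[\tau]_1$, we have
$\dim E_\tau=\dim E-|\tau|$ and
\begin{equation}\label{simplex}
  H^E_p(\k[\tau])=\Lambda^pE_\tau,\quad\text{in internal degree }p.
\end{equation}

\begin{lemma}\label{link}
Let $L=\lk\sigma$, and let $T^L$ be the complex $T$ constructed from $L$. The
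inclusion $\Lambda E_\sigma\otimes T^L\to\Lambda E\otimes T_\sigma$ is a
quasi-isomorphism, and likewise for $R$ and $D$. The space $E_\sigma$ has a
basis whose coefficients at the vertices of $L$ are algebraically independent.
\end{lemma}
\begin{proof}
We have $T_\sigma=T^L\otimes\k[\sigma]$. A complement of $E_\sigma$ in $E$ has
a basis of forms $x_v+(\text{variables outside }\sigma)$, $v\in\sigma$. This
is a regular sequence on each term of $T_\sigma$, with quotient $T^L$. To get
a basis of $E_\sigma$, use the last $|\sigma|$ forms $\theta_i$ to eliminate
the variables of $\sigma$ from the others. This changes the remaining
coefficients by elements of the field generated by those rows and the columns
in $\sigma$, so they stay independent.
\end{proof}

\begin{lemma}\label{D}
We have $H^U_e(D)=0$ for $e\ge1$ and $H_e(D)=0$ for $e\ge2$. For $k\le n$ the
restriction maps
$$
  H^U_0(D)_k\to\bigoplus_{|\tau|=n-k}H^U_0(D_\tau)_k,\qquad
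  H_1(D)_k\to\bigoplus_{v}H_1(D_v)_k
$$
are injective.
\end{lemma}
\begin{proof}
By~\eqref{simplex}, $H^E_e(D_\rho)_k$ is, naturally in $\rho$, the cohomology
in degree $i=k-e$ of a complex with terms
$\bigoplus\Lambda^kE_\tau$, summed over $\tau\supseteq\rho$ with $|\tau|=n-i$.
For $E=U$ these terms vanish when $i<k$, and for $E=V$ when $i<k-1$. This
gives the vanishing. It also embeds $H^U_0(D_\rho)_k$ in the sum over faces
with $n-k$ vertices, and $H_1(D_\rho)_k$ in the sum over faces with
$n+1-k\ge1$ vertices. Restriction to $D_\rho$ keeps the components with
$\tau\supseteq\rho$, so both maps are injective.
\end{proof}

Let $F^sT\subseteq T$ be the sum of the terms of~\eqref{module} with
$|\supp\alpha|\ge s$. This is a finite decreasing filtration by subcomplexes
of $S$-modules, and
$\gr^sT=\bigoplus_{|\sigma|=s}x_\sigma\k[\sigma]\otimes T(\sigma)$.
By~\eqref{simplex} and~\eqref{stalk},
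\begin{gather}
  H^E_e(\gr T)_k=\bigoplus_{\sigma\in K}
  \Lambda^{k-|\sigma|}E_\sigma\otimes
  H^{k-|\sigma|-e}\bigl(T(\sigma)\bigr)\,x_\sigma,\label{graded}\\
  \dim H^E_e(\gr T)_k=\sum_{\sigma\in K}
  \binom{\dim E-|\sigma|}{k-|\sigma|}\beta_{n-k+e-1}(\sigma).\label{dimgr}
\end{gather}

\section{The Dehn--Sommerville equations and the Lefschetz theorem}

We first recover~\eqref{DS}. The generating functions of the Euler
characteristics of $\Lambda V\otimes R$ and $\Lambda V\otimes D$ are
$$
  \sum_\sigma t^{|\sigma|}(1-t)^{n+1-|\sigma|}=\sum_kg_kt^k,\qquad
  (1-t)\sum_\tau(t-1)^{n-|\tau|}=-\sum_kg_{n+1-k}t^k.
$$
So $\Lambda V\otimes T$ has Euler characteristic $-g_k-g_{n+1-k}$ in degree
$k$. Comparing with~\eqref{dimgr} gives~\eqref{DS}.

To go further, put $A=R/UR=H^U_0(R)$, and let $J\subset A$ be the ideal with
$J_k=\{u\in A_k:uA_{n-k}=0\}$. For an $n$-set $F\subset[m]$ let $[F]_i$ be the
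minor of $(a_{jv})$ with columns $F$ and with row $i$ omitted.

\begin{theorem}[{\cite{APP}; see \cite[\S2 and Theorem~4.4]{KX},
\cite[\S1]{KLS}}]\label{lef}\
\begin{itemize}
\item[(a)] The space $A_n$ is one-dimensional, and $[F]_0x_F$ is the same
nonzero element of it for all facets $F$.
\item[(b)] Multiplication by $\theta_0$ from $(A/J)_k$ to $(A/J)_{k+1}$ is
injective for $k\le(n-1)/2$.
\end{itemize}
\end{theorem}
In \cite{KX,KLS} the Lefschetz element is $\sum x_v$. Rescaling the variables
and extending the field gives the form above.

\begin{lemma}\label{radical}
The kernel of $A\to H^U_0(D)$ is $J$.
\end{lemma}
\begin{proof}
All $\beta_0(\sigma)$ vanish by normality, so $H^U_1(T)_n=0$ by~\eqref{dimgr}.
By~\eqref{les} the kernel is an ideal that is zero in degree $n$. Hence it
lies in $J$.

Conversely, let $u\in J_k$ and $|\tau|=n-k$. Choose a facet $F\supseteq\tau$.
The space $(R_\tau/UR_\tau)_k$ is spanned by $x_{F\setminus\tau}$, by
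Lemma~\ref{link} and Theorem~\ref{lef}(a) for $\lk\tau$ (for $k\le1$ this is
obvious). The map $x_\tau$ of~\eqref{factor} takes this element to
$x_F\ne0$ in $A_n$, and takes the restriction of $u$ to $x_\tau u=0$. So $u$
restricts to zero in $R_\tau/UR_\tau$ for every such $\tau$. By Lemma~\ref{D},
it maps to zero in $H_0^U(D)$.
\end{proof}

This already gives a symmetric form of the Dehn--Sommerville equations.

\begin{theorem}\label{sym}
For $0\le k\le n$ the number
$$
  h''_k=h_k+\sum_{e\ge1}(-1)^e\dim H^U_e(T)_k
$$
equals $\dim(A/J)_k$. Hence $h''_k=h''_{n-k}$ and
$h''_0\le h''_1\le\dots\le h''_{\lfloor n/2\rfloor}$.
\end{theorem}
\begin{proof}
By~\eqref{les} and Lemmas~\ref{D} and~\ref{radical}, $H^U_1(T)\cong J$ and
$H^U_{e+1}(T)\cong H^U_e(R)$ for $e\ge1$. Now use
$h_k=\sum_e(-1)^e\dim H^U_e(R)_k$ and Theorem~\ref{lef}.
\end{proof}
For manifolds this is the formula of Novik and Swartz~\cite{NS2} for Kalai's
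$h''$-numbers. We now pass to $n+1$ forms.

\begin{lemma}\label{break}
A cycle $\xi=\sum_i\theta_i\otimes\xi_i\in V\otimes R$ maps to zero in
$H_1(D)$ if and only if the class of $\xi_0$ in $A$ lies in $J$. For
$k\le(n+1)/2$ the map $H_1(R)_k\to H_1(D)_k$ is zero, and therefore
$H_1(D)_k\to H_1(T)_k$ is injective.
\end{lemma}
\begin{proof}
Since $\Lambda V\otimes M$ is the cone of $\theta_0$ on $\Lambda U\otimes M$,
there is a natural exact sequence
$$
  H^U_1(M)_k\to H_1(M)_k\to H^U_0(M)_{k-1}
  \stackrel{\theta_0}{\longrightarrow}H^U_0(M)_k.
$$
For $M=R$ the middle map takes $\xi$ to $\xi_0$. For $M=D$ it is injective by
Lemma~\ref{D}. The first claim follows from Lemma~\ref{radical}. As
$\theta_0\xi_0=0$ in $A$, the second follows from Theorem~\ref{lef}(b).
\end{proof}

Put $Q=R/VR=H_0(R)$ and
$$
  \chi_k(T)=\sum_{e\ge2}(-1)^e\dim H_e(T)_k,
$$
and define $\chi_k(\gr T)$ in the same way. By~\eqref{les} and Lemmas~\ref{D}
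and~\ref{break}, $H_e(R)_k\cong H_{e+1}(T)_k$ for $e\ge1$ and $k\le(n+1)/2$.
Hence
\begin{equation}\label{gQ}
  g_k=\dim Q_k-\chi_k(T),\qquad k\le(n+1)/2.
\end{equation}

\begin{corollary}\label{vanish}
Let $k\le n/2$. If $\beta_j(\sigma)=0$ for all $\sigma\in K$ and all $j>n-k$,
then $(g_0,\dots,g_k)$ is an $M$-vector.
\end{corollary}
\begin{proof}
By~\eqref{dimgr}, $H_e(T)_i=0$ for $e\ge2$ and $i\le k$. So $g_i=\dim Q_i$.
\end{proof}
The hypothesis involves only faces with at most $k-3$ vertices. For $k=3$ it
just says that $H_{n-2}(K;\F_2)=0$.

\section{Locally trivial classes and lower bounds}

Inequality~\eqref{LB} is trivial for $k\le1$, so from now on $n\ge4$. Let
$$
  N=\ker\Bigl(H_1(T)\to\bigoplus_vH_1(T_v)\Bigr)
$$
be the module of {\it locally trivial} classes. By~\eqref{factor}, $\m N=0$.
These classes replace the socle elements used for manifolds
in~\cite{NS1,MN}.

\begin{lemma}\label{inject}
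For $k\le n/2$ the map $H_1(T)\to Q$ of~\eqref{les} is injective on $N_k$.
\end{lemma}
\begin{proof}
A class in the kernel comes from some $\omega\in H_1(D)_k$. For each vertex
$v$ the map $H_1(D_v)_k\to H_1(T_v)_k$ is injective, by Lemma~\ref{link} and
Lemma~\ref{break} applied to $\lk v$. So all restrictions of $\omega$ to the
$D_v$ vanish, and $\omega=0$ by Lemma~\ref{D}.
\end{proof}

To construct locally trivial classes we combine the partition complex of
Adiprasito and Yashfe~\cite{AY} with Zeeman's description of the cap
product~\cite{Ze}.

\begin{lemma}\label{cycles}
Let $k\le n/2$, let $L=\lk\sigma$, and suppose that $i=k-1-|\sigma|\ge1$. For
any $\lambda\in\Lambda^{i+1}V_\sigma$ and $\alpha\in H^i(L;\k)$ there is a
cycle $z\in\Lambda V\otimes F^{|\sigma|}T$ whose class lies in $N_k$ and whose
image in $\Lambda V\otimes\gr^{|\sigma|}T$ represents the element
$\lambda\otimes([L]\frown\alpha)\,x_\sigma$ of~\eqref{graded}.
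\end{lemma}
\begin{proof}
First let $\sigma=\varnothing$. This part uses only $1\le i\le n-2$. Form the
total complex $\widetilde T=\bigoplus_{\rho\in K}T_\rho$, with $T_\rho^j$ in
degree $j+|\rho|$. Its second differential is the sum of the restrictions
$T_\rho\to T_{\rho\cup v}$, $v\notin\rho$. In a multidegree with support
$\gamma\in K$, $\gamma\ne\varnothing$, the second differential is exact.
Indeed, the terms $R_\rho$ give the augmented cochain complex of the cone
$\st\gamma$, and the terms $\k[\tau]$, for a fixed $\tau\supseteq\gamma$, give
that of the simplex $\tau$. Hence the projection of $\widetilde T$ onto its
part $\widetilde T_0$ of multidegree zero is a surjective quasi-isomorphism of
complexes of $S$-modules. Consequently, for a cocycle $y\in\widetilde T_0$ of
degree $i$, the cycle $\lambda\otimes y$ lifts to a cycle $(z_\rho)$ of
$\Lambda V\otimes\widetilde T$. Its component $z=z_\varnothing$ is a cycle
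whose restriction to $T_v$ is the boundary of $z_v$. So $[z]\in N$.

It remains to find $y$ whose component in $T(\varnothing)$ represents
$[K]\frown\alpha$. As a vector space,
$$
  \widetilde T_0=\widetilde C^*(K)\oplus\widetilde C_*(K)\oplus Z,
$$
where the summands come from the $R_\rho$, from $D_\varnothing$, and from the
other $D_\rho$. Here $Z$ is the quotient of $C^*(K)\otimes C_*(K)$ by the span
of the elements $\rho^*\otimes\tau$ with $\rho\not\subseteq\tau$. The map
$C_*(K)\to Z$, $c\mapsto1\otimes c$, is a quasi-isomorphism because simplices
are acyclic. The simplicial cap product is a chain map $Z\to C_*(K)$ and a left
inverse to it. Representing $\alpha$ by a cocycle, we can therefore write
$\alpha\otimes[K]=1\otimes c+dy'$, where $c$ is a cycle representing
$[K]\frown\alpha$. Then $y=(\alpha,c,y')$ is the required cocycle.

For general $\sigma$, apply this construction to $L$ and $V_\sigma$, and use
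the inclusion of Lemma~\ref{link}. We get a cycle
$z'\in\Lambda V\otimes T_\sigma$ whose class restricts to zero in
$H_1(T_{\sigma\cup w})$ for every $w\notin\sigma$. Put $z=x_\sigma z'$, as
in~\eqref{factor}. It has the required image in $\gr^{|\sigma|}$. If
$v\notin\sigma$, the map $T_\sigma\to T\to T_v$ factors through
$T_{\sigma\cup v}$, so it kills $[z']$. If $v\in\sigma$, this map is
multiplication by $x_v$ followed by $x_{\sigma\setminus v}\colon T_\sigma\to
T_v$. Now $[z']$ is annihilated by $V$ and, by~\eqref{factor}, by all $x_w$
with $w\notin\sigma$. These forms span $S_1$, so $x_v[z']=0$. Hence
$[z]\in N_k$.
\end{proof}

We say that $K$ has {\it isolated singularities} if $\beta_j(\sigma)=0$ for
all $j$ whenever $|\sigma|\ge2$. Put
$$
  \e_k=\dim N_k-\chi_k(T).
$$

\begin{theorem}\label{main}
Let $K$ be a normal pseudomanifold of dimension $n-1\ge3$, and let $\delta_k$
be given by~\eqref{LB}.
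\begin{itemize}
\item[(a)] The sequence $(g_k-\e_k)_{0\le k\le n/2}$ is an $M$-vector.
\item[(b)] For $0\le k\le n/2$ we have $g_k\ge\e_k\ge\delta_k$.
\item[(c)] If $K$ has isolated singularities, then
$(g_k-\delta_k)_{0\le k\le n/2}$ is an $M$-vector, and these $\delta_k$ are
topological invariants of $|K|$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) The image of $N$ in $Q$ is an ideal, and $N_0=0$ by~\eqref{dimgr}.
By~\eqref{gQ} and Lemma~\ref{inject}, $g_k-\e_k$ is the dimension of the
quotient algebra in degree $k$.

(b) The first inequality follows from (a). Let $C$ be the part of
$\Lambda V\otimes T$ of internal degree $k$, a finite-dimensional filtered
complex. Let $B\subseteq C_1$ and $B'\subseteq\gr C_1$ be the spaces of
boundaries in $C$ and in $\gr C$. Then
$\chi_k(T)=\sum_{e\ge2}(-1)^e\dim C_e-\dim B$, and similarly for $\gr T$, so
\begin{equation}\label{morse}
  \chi_k(\gr T)-\chi_k(T)=\dim B-\dim B'.
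\end{equation}
Lemma~\ref{cycles} provides cycles $z_1,\dots,z_p\in C_1$, where
$$
  p=\sum_\sigma\binom{n+1-|\sigma|}{k-|\sigma|}r_{n-k}(\sigma),
$$
whose leading terms $\bar z_1,\dots,\bar z_p$ are linearly independent in
$H_1(\gr C)$ and whose classes span a subspace $P_k\subseteq N_k$. The space
$Y=B+\langle z_1,\dots,z_p\rangle$ has dimension $\dim B+\dim P_k$, and
\begin{equation}\label{incl}
  \gr Y\supseteq B'\oplus\langle\bar z_1,\dots,\bar z_p\rangle.
\end{equation}
Thus $\dim B+\dim P_k\ge\dim B'+p$. By~\eqref{morse} and~\eqref{dimgr},
\begin{equation}\label{chain}
  \e_k\ge\dim P_k-\chi_k(T)\ge p-\chi_k(\gr T)=\delta_k.
\end{equation}

(c) Now the links of nonempty faces are $\F_2$-homology manifolds, so
$r_{n-k}(\sigma)=\beta_{n-k}(\sigma)$ for $\sigma\ne\varnothing$ by Poincar\'e
duality. We claim that \eqref{incl} is an equality. In filtration degree
$s\ge1$, the right side contains all cycles of $\gr^sC_1$ by~\eqref{graded},
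while the left side consists of cycles. In filtration degree $0$, both sides
are the image of $Y$ in $C_1/F^1C_1$. So the second inequality
in~\eqref{chain} is an equality, and $g_k-\delta_k=\dim Q_k-\dim P_k$. The
spaces $P_k$ embed in $Q$ and are annihilated by $\m$, so they span an ideal.
This gives the $M$-vector. Finally, the term $\sigma=\varnothing$ of $\delta_k$
is a topological invariant, and the other terms are determined by the local
homology of $|K|$ at its finitely many singular points.
\end{proof}

\begin{remark}
For a normal pseudomanifold $L$ of dimension $d\ge3$ the cap product is
injective on $H^1(L)$. Indeed, the complement $O$ of the $(d-3)$-skeleton is a
manifold, and the composite $H^1(L)\to H_{d-1}(L)\to H^1(O)$ is the restriction
map. It is injective because $\pi_1(O)\to\pi_1(L)$ is onto, the links being
connected. So the first two nontrivial cases of~\eqref{LB} are
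$g_2\ge\binom{n+1}2\beta_1(\varnothing)$ and
$$
  g_3\ge\binom{n+1}3\bigl(r_{n-3}(\varnothing)-\beta_{n-2}(\varnothing)\bigr)
  +\binom n2\sum_v\beta_1(v),\qquad n\ge6.
$$
\end{remark}

Let the {\it singular subcomplex} $\Sigma\subseteq K$ be generated by
$\varnothing$ and the faces $\sigma$ with some $\beta_j(\sigma)\ne0$. For a
manifold $\Sigma=\{\varnothing\}$. Together with Theorem~\ref{sym}, the next
statement extends the topological invariance of $h_{n-k}-h_k$ for manifolds,
which was deduced from~\eqref{DSman} in~\cite{BP}.

\begin{proposition}\label{invar}
If a homeomorphism $|K|\to|K'|$ of normal pseudomanifolds restricts to a
simplicial isomorphism of their singular subcomplexes, then $K$ and $K'$ have
the same numbers $\e_k$ and $h''_k-h_k$.
\end{proposition}
\begin{proof}
These numbers are computed through~\eqref{module} from the diagram
$\sigma\mapsto T(\sigma)$, and quasi-isomorphic diagrams give the same numbers.
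We may replace $T(\sigma)$ by zero for $\sigma\notin\Sigma$, after which only
the variables of $\Sigma$ act. For $\sigma\in\Sigma$ we may replace $T(\sigma)$
by the canonical truncation of $D(\sigma)$ to cohomological degrees $\ge1$. So
it suffices to describe the diagram $D(\sigma)$, $\sigma\in\Sigma$, in terms of
$|K|$ and $\Sigma$.

The complex $D(\varnothing)$ maps quasi-isomorphically to the augmented
singular chains of $|K|$. For $\sigma\ne\varnothing$, $D(\sigma)$ is the chain
complex of $K$ modulo the subcomplex of faces not containing $\sigma$. Let
$X_\sigma\subseteq|\Sigma|$ be the set of points whose barycentric coordinates
at the vertices of $\sigma$ are all at least $1/n$. It lies in the open star of
$\sigma$ and is star-shaped about the barycentre of $\sigma$. Hence
$|K|\setminus X_\sigma$ deformation retracts radially onto that subcomplex, and
$D(\sigma)$ maps quasi-isomorphically to the singular chains of
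$(|K|,|K|\setminus X_\sigma)$. Since $X_\sigma$ decreases as $\sigma$ grows,
these maps form a map of diagrams.
\end{proof}

\begin{example}\label{sharp}
Let $n\ge6$, and let $M^{n-2}$ be obtained from the boundary of a stacked
polytope by adding $b\ge1$ handles, that is, by identifying $b$ pairs of
distant facets and deleting their interiors. Each handle adds
$(1-t)^{n-1}-1-t^{n-1}$ to the $h$-polynomial, so $g_j(M)=(-1)^j\binom njb$ for
$2\le j\le n-2$. Let $K$ be the suspension of $M$. Its only nonzero numbers
$\beta_j(\sigma)$ with $j\ge3$ are $\beta_{n-2}(\varnothing)=b$ and
$\beta_{n-3}(v)=b$ at the two apexes. For $3\le k\le n/2$ we get
$$
  g_k(K)=g_k(M)+g_{k-1}(M)
  =(-1)^kb\left(\binom{n+1}k-2\binom n{k-1}\right)=\delta_k(K).
$$
So \eqref{LB} is attained, with nonzero contributions from the singular
points.
\end{example}

\section{The case of equality}

\begin{theorem}\label{equality}
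Let $1\le k\le n/2$ and suppose that $g_k=\e_k$, as is the case when equality
holds in~\eqref{LB}. Let $W$ be the complex of all subsets of $[m]$ whose
subsets with at most $n+1-k$ elements belong to $K$. Then the fundamental cycle
of $K$ is the boundary of an $n$-chain of $W$ with coefficients in $\F_2$.
\end{theorem}
\begin{proof}
The hypothesis means that $N_k\to Q_k$ is an isomorphism. Let $\iota$ denote
the natural maps from $\Lambda V\otimes S$ and $\Lambda V\otimes R$ to
$\Lambda V\otimes D$. Let $G$ be the $S$-module of $1$-chains of
$\Lambda V\otimes D$ modulo boundaries, so that $H_1(D)\subseteq G$. A pair
$f\in S$, $\zeta\in G$ with $d\zeta=\iota f$ defines a class
$[f,\zeta]\in H_1(T)$, whose image in $Q$ is $f$. Every class has this form,
and $[d\eta,\iota\eta]=0$ for $\eta\in V\otimes S$.

We first show that
\begin{equation}\label{longinj}
  H_1(D)_j\to H_1(T)_j\quad\text{is injective for }j\le n+1-k.
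\end{equation}
Let $\xi\in V\otimes R$ be a cycle of internal degree $j$, and let
$f\in S_{n+1-j}\subseteq\m^k$. As $H_1(T)_k\to Q_k$ is onto, $\iota f$ is a
boundary. Since $\Lambda V\otimes D$ is a differential module over the algebra
$\Lambda V\otimes R$, the product $\xi\cdot\iota f=\iota(f\xi)$ is also a
boundary. By Lemma~\ref{break}, $f\xi_0\in J_n=0$. This holds for all $f$, so
$\xi_0\in J$, and $\xi$ maps to zero in $H_1(D)$. This proves~\eqref{longinj}.

It follows that for each $f\in S_k$ there is a unique $\zeta(f)\in G_k$ with
$d\zeta(f)=\iota f$ and $[f,\zeta(f)]\in N$. For $f\in S_{k-1}$ the element
$$
  x_v\zeta(x_wf)-x_w\zeta(x_vf)
$$
lies in $H_1(D)_{k+1}$ and maps into $\m N=0$. It vanishes by~\eqref{longinj},
because $k+1\le n+1-k$. The elements $x_v\otimes x_wf-x_w\otimes x_vf$ generate
the kernel of $S\otimes S_k\to\m^k$. So $\zeta$ extends to an $S$-linear map
$\zeta\colon\m^k\to G$, and $[f,\zeta(f)]=0$ when $\deg f>k$. This map has two
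further properties.
\begin{enumerate}
\item $\zeta(d\eta)=\iota\eta$ for $\eta\in V\otimes\m^{k-1}$. This holds on
$V\otimes S_{k-1}$ by uniqueness, and then by $S$-linearity.
\item $\zeta(x_H)=0$ if $|H|=n+1$ and $H\notin W$. Indeed, $H$ contains a set
$H'\notin K$ with $|H'|=n+1-k>k$. Since $x_{H'}=0$ in $R$, we have
$[0,\zeta(x_{H'})]=0$, and $\zeta(x_{H'})=0$ by~\eqref{longinj}.
\end{enumerate}

Now let $\alpha$ be any $(n-1)$-cocycle of $W$ with values in $\F_2$, and put
$$
  \eta=\sum_{F\in W,\ |F|=n}\alpha(F)\sum_{i=0}^n[F]_i\,\theta_i\otimes x_F.
$$
By the Laplace expansion,
$\sum_i[F]_i\theta_i=\sum_{v\notin F}\det(a_{F\cup v})\,x_v$, where $a_H$
denotes the submatrix with columns $H$. So $d\eta$ is a combination of
monomials $x_H$ with $|H|=n+1$. For $H\in W$ the coefficient is
$\det(a_H)\,\alpha(\partial H)=0$. Hence $\eta$ gives a cycle over $R$, and
$\iota\eta=\zeta(d\eta)=0$ in $G$ by (1) and~(2). By Lemma~\ref{break},
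$$
  \sum_{F\in K,\ |F|=n}\alpha(F)[F]_0\,x_F=0\quad\text{in }A_n.
$$
By Theorem~\ref{lef}(a) this says that $\alpha([K])=0$. As $\alpha$ was
arbitrary, $[K]$ is a boundary in $W$.
\end{proof}

\section{Concluding remarks}

Neither assertion of Theorem~\ref{main}(c) extends to singular sets of
arbitrary dimension. Fix a manifold $M$ as in Example~\ref{sharp}, of dimension
at least~5. Its join with an $s$-gon has
$g_4=g_4(M)+(s-2)g_3(M)+g_2(M)$, which tends to $-\infty$ while the space stays
the same. So no lower bound for $g_4$ depends on the space alone, and the
hypothesis on $\Sigma$ in Proposition~\ref{invar} is needed. Next, let
$K^{n-1}$ be the join of $M$ with the boundary of an $s$-simplex, $s\ge3$. Then
$g_j(K)=h_j(M)$ for $j\le3$, while $\delta_2=0$ and
$\delta_3=-\binom{n+1}3b$. For large $s$ the sequence $(g_k-\delta_k)$ is
therefore not an $M$-vector. We have no formula in terms of Betti numbers for
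the exact correction $\e_k$ in general, and we do not claim a converse to
Theorem~\ref{equality}.

Our arguments use characteristic~2 in an essential way only through
Theorem~\ref{lef}(b). That statement is not available over the rationals, even
for homology spheres; compare the example of Adiprasito and
Hakavuori~\cite[Appendix~B]{AH}. Whether \eqref{LB} holds with rational
coefficients is left open. This would imply $g_k\ge0$, $k\le n/2$, for all
Gorenstein* complexes, a question discussed in~\cite{BP}.

\begin{thebibliography}{APP}

\bibitem[Ad]{Ad} K.~Adiprasito, {\it Combinatorial Lefschetz theorems beyond
positivity}, arXiv:1812.10454.

\bibitem[AH]{AH} K.~Adiprasito and J.~Hakavuori, {\it Of links and rings},
arXiv:2612.37506.

\bibitem[APP]{APP} K.~Adiprasito, S.~A.~Papadakis and V.~Petrotou, {\it
Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and
cycles}, arXiv:2101.07245.

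\bibitem[AY]{AY} K.~Adiprasito and G.~Yashfe, {\it The partition complex: an
invitation to combinatorial commutative algebra}, in: Surveys in Combinatorics
2021, Cambridge Univ. Press.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, {\it Cohen--Macaulay Rings}, revised
edition, Cambridge Univ. Press, 1998.

\bibitem[BP]{BP} V.~M.~Buchstaber and T.~E.~Panov, {\it Moment-angle complexes
and combinatorics of simplicial manifolds}, arXiv preprint, May 2000.

\bibitem[CY]{CY} B.~Chen and M.~Yan, {\it Eulerian stratification of
polyhedra}, Adv. Appl. Math. {\bf 21} (1998).

\bibitem[KLS]{KLS} K.~Karu, M.~Larson and A.~Stapledon, {\it Differential
operators, anisotropy, and simplicial spheres}, arXiv:2412.04561.

\bibitem[KX]{KX} K.~Karu and E.~Xiao, {\it On the anisotropy theorem of
Papadakis and Petrotou}, Algebr. Comb. {\bf 6} (2023); arXiv:2204.07758.

\bibitem[Kl]{Kl} V.~Klee, {\it A combinatorial analogue of Poincar\'e's duality
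theorem}, Canad. J. Math. {\bf 16} (1964).

\bibitem[Mu]{Mu} S.~Murai, {\it Tight combinatorial manifolds and graded Betti
numbers}, Collect. Math. {\bf 66} (2015).

\bibitem[MN]{MN} S.~Murai and E.~Nevo, {\it On $r$-stacked triangulated
manifolds}, J. Algebraic Combin. {\bf 39} (2014).

\bibitem[NS1]{NS1} I.~Novik and E.~Swartz, {\it Socles of Buchsbaum modules,
complexes and posets}, Adv. Math. {\bf 222} (2009).

\bibitem[NS2]{NS2} I.~Novik and E.~Swartz, {\it Gorenstein rings through face
rings of manifolds}, Compos. Math. {\bf 145} (2009).

\bibitem[NS3]{NS3} I.~Novik and E.~Swartz, {\it Face numbers of pseudomanifolds
with isolated singularities}, Math. Scand. {\bf 110} (2012).

\bibitem[NS4]{NS4} I.~Novik and E.~Swartz, {\it $g$-vectors of manifolds with
boundary}, Algebr. Comb. {\bf 3} (2020).

\bibitem[PP]{PP} S.~A.~Papadakis and V.~Petrotou, {\it The characteristic 2
anisotropicity of simplicial spheres}, arXiv:2012.09815.

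\bibitem[SX]{SX} C.~Sawaske and L.~Xue, {\it Non-Eulerian Dehn--Sommerville
relations}, Mathematika {\bf 67} (2021).

\bibitem[Ze]{Ze} E.~C.~Zeeman, {\it Dihomology III. A generalization of the
Poincar\'e duality for manifolds}, Proc. London Math. Soc. (3) {\bf 13} (1963).

\end{thebibliography}

\end{document}
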